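\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\dd}{\text{d}}
\newcommand{\al}{\alpha}
\newcommand{\hs}{\widehat{\boldsymbol{\sigma}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\jc}{\langle c\rangle}
\newcommand{\js}{\langle c_*\rangle}
\newcommand{\gL}{\text{L}}
\newcommand{\gH}{\text{H}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact first-order partial temperatures and negative bulk viscosity in dense granular mixtures with disparate masses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Chapman--Enskog equation for the first-order contributions $\varpi_i$ to the partial temperatures of a dense granular mixture is solved without a Sonine truncation and without a Maxwellian ansatz for the reference state. The mixture contains any number of light and heavy species of spheres, with a mass ratio of order $\delta^{-2}$ between the two groups. The inelasticity is scaled so that collisional cooling competes with the exchange of energy between the groups, and the temperature ratio is arbitrary. For small $\delta$, we construct the homogeneous cooling state and prove that the first-order equation has a unique solution. The coefficients $\varpi_i$, the bulk viscosity $\eta_\text{b}$, and the first-order cooling rate $\zeta_U$ are obtained in closed form with error estimates. In this regime the $\varpi_i$ give the dominant part of both $\eta_\text{b}$ and $\zeta_U$. Moreover, $\eta_\text{b}$ can be negative and arbitrarily large compared with the shear viscosity, so that the Navier--Stokes equations become ill posed. For a binary mixture at any given volume fraction, this happens for suitable compositions and coefficients of restitution if and only if the heavy grains are the larger ones.
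\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The transport properties of a polydisperse granular fluid depend on how its kinetic energy is shared among the species. Inelastic collisions make the partial temperatures $T_i$ unequal already in the homogeneous cooling state (HCS) \cite{GD99}, and this effect is built into the Navier--Stokes theory derived from the Enskog equation \cite{GDH07}. At finite density a compression or an expansion produces a further shift $T_i^{(1)}=\varpi_i\nabla\cdot\mathbf{U}$, where $\mathbf{U}$ is the flow velocity. This second effect has long been known for elastic hard spheres \cite{KS79}.

G\'omez Gonz\'alez and Garz\'o \cite{GG19} extended the calculation of $\varpi_i$ to inelastic collisions. They replaced the HCS by Maxwellians and kept one Sonine polynomial in the first-order distribution. For equal diameters and mass ratios up to ten, they found modest corrections to the bulk viscosity $\eta_\text{b}$ and to the first-order contribution $\zeta_U$ to the cooling rate. The same approximation has since been applied to suspensions \cite{GKG20} and to confined mixtures \cite{GMG26}; see Ref.\ \cite{CGG22} for a review. These works do not estimate the error of the approximation. They also leave open how large the effect can be, and whether $\eta_\text{b}$ must remain positive.

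The aim of this paper is to settle these questions for disparate masses, where the effect turns out to be dominant. We take the limit in which the ratio of the heavy and light temperatures stays finite, called the partitioned state by Santos and Dufty \cite{SD06}. Starting from the full integral equations, we obtain $\varpi_i$, $\eta_\text{b}$, and $\zeta_U$ with error bounds. We then show that $\eta_\text{b}$ is negative in an open region of the parameter space. We are not aware of an earlier report of a negative bulk viscosity for inelastic hard spheres.

Several of the ingredients are known. Two-temperature descriptions of disparate-mass gases are classical \cite{GS67}, and so is the large bulk viscosity caused by a slow internal variable \cite{ML37}, which also appears for nearly smooth rough grains \cite{KSG14}. Negative bulk viscosities are known in vibrationally excited molecular gases \cite{MO87}. One of our examples exploits the critical point of a heavy impurity found in Ref.\ \cite{SD01}. On the mathematical side, we use the splitting of the collision operator into a dissipative and a compact part in weighted $L^1$ spaces. It was developed for one species in Refs.\ \cite{MM09,GMM17} and for elastic mixtures with fixed masses in Ref.\ \cite{BD16}. The Cauchy problem for inelastic mixtures is treated in Ref.\ \cite{RT25}. The estimate needed here must be uniform as the mass ratio diverges, and it is proved below.

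The paper is organized as follows. Section \ref{sec2} introduces the Enskog equation and the HCS, and Sec.\ \ref{sec3} gives the first-order problem. This problem is solved for disparate masses in Sec.\ \ref{sec4}. The sign of $\eta_\text{b}$ is analyzed for binary mixtures in Sec.\ \ref{sec5}, and Sec.\ \ref{sec6} discusses the scope of the results. The technical estimates are proved in three appendices.

\section{Enskog kinetic equation for dense granular mixtures}
\label{sec2}

We consider $s$ species of smooth spheres in three dimensions, with masses $m_i$, diameters $\sigma_i$, number densities $n_i$, and coefficients of restitution $\al_{ij}=\al_{ji}\leqslant1$. Let $n=\sum_in_i$, $x_i=n_i/n$, $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, $\mu_{ij}=m_i/(m_i+m_j)$, and $m_{ij}=m_j\mu_{ij}$. The distributions obey $\partial_tf_i+\mathbf{v}\cdot\nabla f_i=\sum_jJ_{ij}$, where \cite{GDH07}
\begin{equation}
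\int\dd\mathbf{v}\,\psi J_{ij}=\sigma_{ij}^2\int\dd\mathbf{v}\,\dd\mathbf{v}_*\,\dd\hs\,[\hs\cdot(\mathbf{v}-\mathbf{v}_*)]_+\,\chi_{ij}\,f_i(\mathbf{r},\mathbf{v})f_j(\mathbf{r}+\sigma_{ij}\hs,\mathbf{v}_*)\,[\psi(\mathbf{v}')-\psi(\mathbf{v})].
\label{enskog}
\end{equation}
Here $y_+=\max(y,0)$ and $\mathbf{v}'=\mathbf{v}-\mu_{ji}(1+\al_{ij})[\hs\cdot(\mathbf{v}-\mathbf{v}_*)]\hs$. Only uniform densities will be needed. The contact values $\chi_{ij}=\chi_{ji}$ are then smooth positive functions of the $n_i$, independent of the masses.

For species $i$ we use the variable $\bc=\sqrt{m_i}(\mathbf{v}-\mathbf{U})$ and write $f_i\,\dd\mathbf{v}=n_iF_i\,\dd\bc$. Thus $F_i$ has unit integral (``mass''), $T_i=\frac13\int c^2F_i$, and the granular temperature is $T=\sum_ix_iT_i$. The Maxwellian is $M_T=(2\pi T)^{-3/2}e^{-c^2/2T}$ for all species. For a given pair $(i,j)$ we set
\begin{equation}
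\kappa=\sqrt{\mu_{ji}},\quad\kappa_*=\sqrt{\mu_{ij}},\quad e=(1+\al_{ij})\kappa,\quad\bu=\kappa\bc-\kappa_*\bc_*,\quad\bc'=\bc-e(\hs\cdot\bu)\hs,
\end{equation}
and define the operator $Q_{ij}$ by
\begin{equation}
\int\dd\bc\,\psi\,Q_{ij}[F,G]=\int\dd\bc\,\dd\bc_*\,\dd\hs\,(\hs\cdot\bu)_+F(\bc)G(\bc_*)[\psi(\bc')-\psi(\bc)].
\label{Q}
\end{equation}
The HCS is an isotropic solution $F=(F_1,\ldots,F_s)$ of
\begin{equation}
\mathcal{N}_i(F)\equiv\sum_j\nu_{ij}Q_{ij}[F_i,F_j]-\lambda\,\partial_\bc\cdot(\bc F_i)=0,\qquad\nu_{ij}=\frac{n_j\sigma_{ij}^2\chi_{ij}}{\sqrt{m_{ij}}},
\label{hcs}
\end{equation}
where $2\lambda=\zeta^{(0)}$ is the cooling rate. A rescaling of $\bc$ maps solutions to solutions, with $\lambda\propto\sqrt T$. One may therefore prescribe either $T$ or $\lambda$.

We will need the energy moment of $Q_{ij}$. With $\widetilde{\bu}=\kappa_*\bc+\kappa\bc_*$, integration over $\hs$ gives
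\begin{equation}
\int c^2Q_{ij}[F,G]=-\frac{\pi}{2}(1+\al_{ij})\int\dd\bc\,\dd\bc_*\,F(\bc)G(\bc_*)\,u\left[(1-\al_{ij})\kappa^2u^2+2\kappa\kappa_*\bu\cdot\widetilde{\bu}\right].
\label{energy}
\end{equation}
For Maxwellians this is the well-known result \cite{GD99}
\begin{equation}
\frac{n_i\nu_{ij}}{3}\int c^2Q_{ij}[M_{T_i},M_{T_j}]=-b_{ij}(1+\al_{ij})\sqrt{\frac{\vartheta_{ij}}{m_{ij}}}\left[\mu_{ij}\mu_{ji}(T_i-T_j)+\frac{1-\al_{ij}}{2}\mu_{ji}\vartheta_{ij}\right],
\label{maxw}
\end{equation}
where $b_{ij}=\frac83\sqrt{2\pi}\,n_in_j\sigma_{ij}^2\chi_{ij}$ and $\vartheta_{ij}=\mu_{ji}T_i+\mu_{ij}T_j$.

\section{First-order contributions to the partial temperatures}
\label{sec3}

The viscosities and the coefficients $\varpi_i$ describe the response to a uniform symmetric velocity gradient $\mathsf{A}$, with $\text{tr}\,\mathsf{A}=\nabla\cdot\mathbf{U}$. In such a flow the pressure tensor is \cite{GDH07}
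\begin{equation}
\mathsf{P}=\sum_in_i\int\bc\bc\,F_i+\sum_{i,j}\frac{1+\al_{ij}}{2}n_in_j\sigma_{ij}^3\chi_{ij}\int\dd\bc\,\dd\bc_*\,\dd\hs\,F_i(\bc)F_j(\bc_*)\,\hs\hs\left(\hs\cdot\bu-\sqrt{m_{ij}}\,\sigma_{ij}\,\hs\cdot\mathsf{A}\hs\right)_+^2.
\label{P}
\end{equation}
In the HCS it reduces to the pressure
\begin{equation}
p=p^*nT=\sum_iz_in_iT_i,\qquad z_i=1+\frac{2\pi}{3}\sum_j(1+\al_{ij})\mu_{ji}n_j\sigma_{ij}^3\chi_{ij}.
\label{z}
\end{equation}

Write the distribution as $F+g$, where $F$ is the HCS and $g$ is linear in $\mathsf{A}$. Define $E_i=\partial_\bc\cdot(\bc F_i)$ and, for $l=0,1$,
\begin{equation}
(\mathcal{L}_lg)_i=\sum_j\nu_{ij}\left(Q_{ij}[g_i,F_j]+Q_{ij}[F_i,g_j]\right)-\lambda\,\partial_\bc\cdot(\bc g_i)-l\lambda g_i.
\end{equation}
To first order, $\dot n_i=-n_i\,\text{tr}\,\mathsf{A}$ and $\dot T=-2\lambda T-(\frac23p^*+\zeta_U)T\,\text{tr}\,\mathsf{A}$. Dimensional analysis gives $T\partial_TF=-E/2$ and $T\partial_Tg=-[\partial_\bc\cdot(\bc g)+g]/2$. The Chapman--Enskog equation is therefore
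\begin{gather}
-\mathcal{L}_1g+\tfrac12\zeta_U(\text{tr}\,\mathsf{A})E=S,\qquad\int g_i=0,\qquad\sum_in_i\int c^2g_i=0,
\label{CE}\\
S_i=(\text{tr}\,\mathsf{A})\left(n\partial_nF_i-\tfrac13p^*E_i\right)+\partial_\bc\cdot(\mathsf{A}\bc F_i)+\sum_j\mathcal{K}_{ij}.
\label{S}
\end{gather}
The derivative $n\partial_n$ is taken at fixed $T$ and composition. The term $\mathcal{K}_{ij}$ comes from the difference of the flow velocity between the centers of the colliding spheres in Eq.\ \eqref{enskog}:
\begin{equation}
\int\psi\,\mathcal{K}_{ij}=-\frac{n_j\sigma_{ij}^3\chi_{ij}}{\kappa_*}\int\dd\bc\,\dd\bc_*\,\dd\hs\,(\hs\cdot\bu)_+F_i(\bc)\,(\mathsf{A}\hs)\cdot\partial_{\bc_*}F_j(\bc_*)\,[\psi(\bc')-\psi(\bc)].
\label{K}
\end{equation}
We treat $\zeta_U$ as an unknown fixed by the last constraint in Eq.\ \eqref{CE}. The total energy moment of that equation identifies it with the first-order cooling rate.

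For $\mathsf{A}=\mathsf{I}/3$, Eq.\ \eqref{CE} is the integral equation for the unknowns $\mathcal{D}_i$ of Refs.\ \cite{GDH07,GG19}, and $\varpi_i=\frac13\int c^2g_i$. In this case an integration by parts in $\bc_*$ gives, for any isotropic $F$,
\begin{equation}
\frac13\sum_j\int c^2\mathcal{K}_{ij}=-\frac23(\widetilde z_i-1)T_i,\qquad
\widetilde z_i=1+\frac{\pi}{3}\sum_j(1+\al_{ij})\mu_{ji}n_j\sigma_{ij}^3\chi_{ij}\left[3(1+\al_{ij})\frac{\vartheta_{ij}}{T_i}-4\right].
\label{zt}
\end{equation}
The trace of Eq.\ \eqref{P} yields $\eta_\text{b}=\eta_\text{b}'+\eta_\text{b}''$, where
\begin{equation}
\eta_\text{b}'=\frac{\pi}{9}\sum_{i,j}(1+\al_{ij})\sqrt{m_{ij}}\,n_in_j\sigma_{ij}^4\chi_{ij}\int\dd\bc\,\dd\bc_*\,uF_i(\bc)F_j(\bc_*),\qquad\eta_\text{b}''=-\sum_iz_in_i\varpi_i.
\label{etab}
\end{equation}
For traceless $\mathsf{A}$, Eqs.\ \eqref{P} and \eqref{CE} determine the shear viscosity $\eta$.

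\section{Disparate-mass limit}
\label{sec4}

\subsection{Main result}

Divide the species into a light group L and a heavy group H, both nonempty. We let $\delta\to0$ with
\begin{equation}
m_i=\begin{cases}\delta^2\widehat m_i,&i\in\gL,\\ \widehat m_i,&i\in\gH,\end{cases}\qquad
1-\al_{ij}=\begin{cases}\epsilon_{ij}\delta+O(\delta^2),&i,j\in\gH,\\ \epsilon_{ij}\delta^2+O(\delta^3),&\text{otherwise}.\end{cases}
\label{scaling}
\end{equation}
The quantities $n_i$, $\sigma_i$, $\widehat m_i$, $T$, and $\epsilon_{ij}\geqslant0$ are fixed, and the $\epsilon_{ij}$ are not all zero. A common coefficient of restitution $\al=1-\epsilon\delta^2$ is included. Light and heavy grains collide among themselves at rates of order $\delta^{-1}$ and $1$, respectively. Cooling and the exchange of energy between the groups both occur at rates of order $\delta$.

The index $a$ will label the groups, and $n_a=\sum_{i\in a}n_i$. If each group is Maxwellian with temperature $T_a$, Eq.\ \eqref{maxw} gives $\dot T_a=\delta W_a+O(\delta^2)$, where
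\begin{equation}
n_\gH W_\gH=\Omega\sqrt{T_\gL}(T_\gL-T_\gH)-B_\gH T_\gH^{3/2},\qquad
n_\gL W_\gL=\Omega\sqrt{T_\gL}(T_\gH-T_\gL)-B_\gL T_\gL^{3/2},
\label{W}
\end{equation}
\begin{equation}
\Omega=2\!\!\sum_{i\in\gH,j\in\gL}\!\!b_{ij}\frac{\sqrt{\widehat m_j}}{\widehat m_i},\qquad
B_\gH=\frac12\sum_{i,j\in\gH}\frac{b_{ij}\epsilon_{ij}}{\sqrt{\widehat m_{ij}}},\qquad
B_\gL=\frac12\sum_{i,j\in\gL}\frac{b_{ij}\epsilon_{ij}}{\sqrt{\widehat m_{ij}}}+\!\!\sum_{i\in\gH,j\in\gL}\frac{b_{ij}\epsilon_{ij}}{\sqrt{\widehat m_j}},
\end{equation}
and $\widehat m_{ij}=\widehat m_i\widehat m_j/(\widehat m_i+\widehat m_j)$. In terms of $\gamma=T_\gH/T_\gL$, one has $W_\gH/T_\gH-W_\gL/T_\gL=\sqrt{T_\gL}\,h(\gamma)$ with
\begin{equation}
h(\gamma)=\frac{\Omega}{n_\gH}\left(\frac1\gamma-1\right)-\frac{\Omega}{n_\gL}(\gamma-1)+\frac{B_\gL}{n_\gL}-\frac{B_\gH}{n_\gH}\sqrt\gamma.
\label{h}
\end{equation}
This function decreases strictly from $+\infty$ to $-\infty$. From now on $\gamma$ is its unique zero, and $\mathbf{T}=(T_\gH,T_\gL)$ is fixed by $\gamma$ and $n_\gH T_\gH+n_\gL T_\gL=nT$. Then $\mathbf{W}=-2\widehat\lambda\mathbf{T}$. The scaled cooling rate $2\widehat\lambda$ and the scaled relaxation rate $\Lambda=-\sqrt{T_\gL}\,\gamma h'(\gamma)$ of the temperature ratio are
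\begin{equation}
2\widehat\lambda=\frac{B_\gL T_\gL^{3/2}+B_\gH T_\gH^{3/2}}{nT}>0,\qquad
\Lambda=\sqrt{T_\gL}\left(\frac{\Omega}{n_\gH\gamma}+\frac{\Omega\gamma}{n_\gL}+\frac{B_\gH\sqrt\gamma}{2n_\gH}\right)>0.
\end{equation}
Implicit differentiation of $h/\Omega=0$ gives the density dependence of $\gamma$:
\begin{equation}
\Gamma\equiv n\partial_n\ln\gamma=\frac{\Omega\sqrt{T_\gL}}{\Lambda}\left[\frac{1}{n_\gL}\,n\partial_n\frac{B_\gL}{\Omega}-\frac{\sqrt\gamma}{n_\gH}\,n\partial_n\frac{B_\gH}{\Omega}\right].
\label{Gamma}
\end{equation}
Up to terms of order $\delta$, the averages of $z_i$ over the groups (with weights $n_i/n_a$) are
\begin{equation}
z_\gH=1+\frac{2\pi}{3n_\gH}\sum_{i,j\in\gH}n_in_j\sigma_{ij}^3\chi_{ij},\qquad
z_\gL=1+\frac{2\pi}{3n_\gL}\Bigg(\sum_{i,j\in\gL}+\,2\!\!\sum_{i\in\gH,j\in\gL}\Bigg)n_in_j\sigma_{ij}^3\chi_{ij}.
\end{equation}
Finally, we define
\begin{equation}
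\Delta=z_\gH-z_\gL,\qquad\Xi=\frac{n_\gH T_\gH\,n_\gL T_\gL}{nT}\;\frac{\frac23\Delta-\Gamma}{\Lambda+\widehat\lambda}.
\label{Xi}
\end{equation}

\begin{theorem}
\label{thm1}
For sufficiently small $\delta$, Eq.\ \eqref{hcs} has a nonnegative isotropic solution with granular temperature $T$, differentiable in $n$, such that $F_i=M_{T_a}+O(\delta)$ for $i\in a$. For this HCS, Eq.\ \eqref{CE} has a unique even solution in the space $D$ defined below, and
\begin{gather}
\varpi_i=-\frac{\Xi}{n_\gH\delta}+O(1)\quad(i\in\gH),\qquad\varpi_i=\frac{\Xi}{n_\gL\delta}+O(1)\quad(i\in\gL),
\label{res1}\\
\eta_\text{b}=\frac{\Delta\,\Xi}{\delta}+O(1),\qquad\eta=O(1),\qquad
\zeta_U=\frac{3\,\Xi}{2nT}\left(\frac{B_\gL\sqrt{T_\gL}}{n_\gL}-\frac{B_\gH\sqrt{T_\gH}}{n_\gH}\right)+O(\delta).
\label{res2}
\end{gather}
\end{theorem}

The contribution $\eta_\text{b}'$ is only of order one, so the coefficients $\varpi_i$ dominate the bulk viscosity whenever $\Delta\,\Xi\neq0$. They also keep $\zeta_U$ finite, in general, although all the $\al_{ij}$ tend to one.

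\subsection{Two auxiliary results}

Let $\jc=(1+c^2)^{1/2}$ and $w=\jc^k+\varepsilon/c$. The constants $k>2$ (large) and $\varepsilon>0$ (small) are chosen in Appendix \ref{appB}, independently of $\delta$. The singular part of $w$ serves only to control $\partial_\bc F$ near $c=0$. For $g=(g_i)$ we use the norms
\begin{equation}
\|g\|=\sum_i\int|g_i|\,w,\qquad\|g\|_+=\sum_i\int|g_i|\,\jc w.
\end{equation}
The corresponding spaces are $X$ and $X_+$, and $D=\{g\in X_+:\partial_\bc\cdot(\bc g)\in X\}$. The symbol $g_a$ denotes the components in group $a$, and $C$ denotes constants independent of $\delta$. Error terms for distributions refer to $\|\cdot\|_+$. The three time scales are encoded in
\begin{equation}
\mathsf{R}S=(S_\gH,\delta S_\gL),\qquad\mathcal{T}_a(S)=\frac{1}{3n_a}\sum_{i\in a}n_i\int c^2S_i,\qquad\tn{S}=\|\mathsf{R}S\|+\delta^{-1}|\mathcal{T}(S)|.
\end{equation}
We write $M$ for the family with components $M_{T_a}$. For $\boldsymbol\tau=(\tau_\gH,\tau_\gL)$, we write $M'\boldsymbol\tau$ for the family with components $\tau_a\partial M_{T_a}/\partial T_a$. Thus $\mathcal{T}(M'\boldsymbol\tau)=\boldsymbol\tau$.

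Let $\mathsf{J}=\partial\mathbf{W}/\partial\mathbf{T}$ and $Y(\boldsymbol\tau)=\tau_\gH/T_\gH-\tau_\gL/T_\gL$. Since $\mathbf{W}$ is homogeneous of degree $3/2$, and by linearization of $W_\gH/T_\gH-W_\gL/T_\gL=\sqrt{T_\gL}\,h$,
\begin{equation}
(\mathsf{J}+2\widehat\lambda)\mathbf{T}=-\widehat\lambda\mathbf{T},\qquad Y\big((\mathsf{J}+2\widehat\lambda)\boldsymbol\tau\big)=-\Lambda Y(\boldsymbol\tau).
\label{eig}
\end{equation}
As $Y(\mathbf{T})=0$, the eigenvalues of $\mathsf{J}+2\widehat\lambda$ are $-\widehat\lambda$ and $-\Lambda$. In particular, $\mathsf{J}+(2-l)\widehat\lambda$ is invertible for $l=0,1$.

In the next two statements $\lambda=\delta\widehat\lambda$ and $\delta$ is small. We call $F$ \emph{admissible} if it is isotropic, has unit masses, and $F=\overline F+O(\delta^2)$ with $\overline F=M+\delta F^1$. Here $F^1$ is isotropic, has zero masses, and is bounded in the Schwartz class uniformly in $\delta$.

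\begin{proposition}
\label{prop1}
Let $F$ be admissible and $l=0,1$. Then $\mathcal{L}_l$ maps the even elements of $D$ with zero masses bijectively onto those of $X$, and
\begin{equation}
\|g\|_+\leqslant C\,\tn{\mathcal{L}_lg}.
\label{key}
\end{equation}
If $S$ is even with zero masses, $\|\mathsf{R}S\|=O(\delta)$, and $\delta^{-1}\mathcal{T}(S)=\mathbf{t}+O(\delta)$, then
\begin{equation}
\mathcal{L}_l^{-1}S=M'\boldsymbol\tau+O(\delta),\qquad[\mathsf{J}+(2-l)\widehat\lambda]\boldsymbol\tau=\mathbf{t}.
\label{slow}
\end{equation}
\end{proposition}

\begin{proposition}
\label{prop2}
Equation \eqref{hcs} has an admissible solution $F\geqslant0$ in $D$, differentiable in $n$. It satisfies
\begin{equation}
\|E\|+\|n\partial_nF\|+\sum_i\int|\partial_\bc F_i|\jc^{k+1}\leqslant C,\qquad\mathcal{T}(n\partial_nF)=n\partial_n\mathbf{T}+O(\delta).
\end{equation}
\end{proposition}

These propositions are proved in Appendices \ref{appB} and \ref{appC}.

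\subsection{Proof of Theorem \ref{thm1}}

The HCS of Proposition \ref{prop2} has granular temperature $T+O(\delta)$. A rescaling of $\bc$ restores the value $T$ and changes $\varpi_i$ and the viscosities by a factor $1+O(\delta)$, so we can work with this HCS.

The source \eqref{S} is even and has zero masses. The factor $1/\kappa_*$ in Eq.\ \eqref{K} is of order $\delta^{-1}$ for $i\in\gL$, $j\in\gH$, and is bounded otherwise. Proposition \ref{prop2} and the bilinear bound \eqref{bil} therefore give
\begin{equation}
\|\mathsf{R}S\|=O(1).
\label{RS}
\end{equation}
Here we have used that $|\partial_\bc\cdot(\mathsf{A}\bc F_i)|\leqslant C(F_i+|E_i|)$ for isotropic $F_i$.

If $\mathsf{A}$ is traceless, rotational symmetry gives $\mathcal{T}(S)=0$. By Eq.\ \eqref{key}, $g=-\mathcal{L}_1^{-1}S$ is of order one, and by symmetry it satisfies the energy constraint. All the coefficients in Eq.\ \eqref{P} are bounded, so $\eta=O(1)$. For the same reason $\eta_\text{b}'=O(1)$.

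Now let $\mathsf{A}=\mathsf{I}/3$. Equations \eqref{z} and \eqref{zt} show that $\widetilde z_i=z_i+O(\delta)$. Indeed, $\vartheta_{ij}/T_i=1+O(\delta)$ for all pairs except $i\in\gH$, $j\in\gL$, for which $\mu_{ji}=O(\delta^2)$. Since $\mathcal{T}(E)=-2\mathbf{T}+O(\delta)$, we obtain
\begin{equation}
\mathcal{T}(S)=\mathbf{t}+O(\delta),\qquad t_a=n\partial_nT_a-\tfrac23(z_a-p^*)T_a.
\label{t}
\end{equation}
The first two equations in \eqref{CE} are equivalent to $g=-\mathcal{L}_1^{-1}S+\frac12\zeta_U\mathcal{L}_1^{-1}E$. By Eq.\ \eqref{RS}, the expansion \eqref{slow} applies to $\delta S$, and it also applies to $\delta E$. With Eq.\ \eqref{eig} it gives $\delta\mathcal{L}_1^{-1}E=M'\mathbf{T}/\widehat\lambda+O(\delta)$, whose total energy is not zero. Hence the energy constraint fixes $\zeta_U$ uniquely, and $\zeta_U=O(1)$. It follows that $\delta g=M'\boldsymbol\tau+O(\delta)$, where
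\begin{equation}
-(\mathsf{J}+\widehat\lambda)\boldsymbol\tau-\zeta_U\mathbf{T}=\mathbf{t}+O(\delta),\qquad n_\gH\tau_\gH+n_\gL\tau_\gL=0.
\label{red}
\end{equation}
Applying $Y$ eliminates $\zeta_U$ and leaves
\begin{equation}
(\Lambda+\widehat\lambda)\,Y(\boldsymbol\tau)=\Gamma-\tfrac23\Delta+O(\delta).
\label{Ytau}
\end{equation}
Together with the constraint, this gives $n_\gL\tau_\gL=-n_\gH\tau_\gH=\Xi+O(\delta)$, which is Eq.\ \eqref{res1}. Substitution into Eq.\ \eqref{etab} yields $\eta_\text{b}$.

To find $\zeta_U$, we sum the two components of the first equation in \eqref{red} with weights $n_a$. We have $\sum_an_at_a=O(\delta)$ by Eq.\ \eqref{z}, and $\sum_an_aW_a=-\sum_aB_aT_a^{3/2}$ by Eq.\ \eqref{W}. Therefore $nT\zeta_U=\frac32\sum_aB_a\sqrt{T_a}\,\tau_a+O(\delta)$. This completes the proof. \qed

\medskip
Equation \eqref{Ytau} has a simple meaning. An expansion cools the two groups at different rates, which is the term $\frac23\Delta$. It also changes the ratio $\gamma$ towards which the mixture relaxes, which is the term $\Gamma$. The pressure responds to the resulting lag through $\Delta$ alone. For elastic collisions $\gamma=1$ at all densities, so $\Gamma=0$ and the viscosity is proportional to $\Delta^2$. For inelastic collisions the leading term of $\eta_\text{b}$ obeys
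\begin{equation}
\Delta\,\Xi<0\quad\Longleftrightarrow\quad\Delta\ \text{lies strictly between }0\text{ and }\tfrac32\Gamma.
\label{crit}
\end{equation}

\section{Binary granular mixtures}
\label{sec5}

We now show that the condition \eqref{crit} can be met. Let species 1 be heavy and species 2 light. Set $q=\sigma_2/\sigma_1$, $\phi_i=\pi n_i\sigma_i^3/6$, and $\phi=\phi_1+\phi_2<1$. We use the same contact values \cite{B70} as Ref.\ \cite{GG19}. They factorize as
\begin{equation}
\chi_{ij}=\frac{(1+y\xi_{ij})(2+y\xi_{ij})}{2(1-\phi)},\qquad y=\frac{\phi}{1-\phi},\qquad\xi_{ij}=\frac{\sigma_i\sigma_j}{\sigma_{ij}}\,\frac{x_1\sigma_1^2+x_2\sigma_2^2}{x_1\sigma_1^3+x_2\sigma_2^3},
\end{equation}
so that
\begin{equation}
\beta_{ij}\equiv n\partial_n\ln\chi_{ij}=y+(1+y)\left(\frac{y\xi_{ij}}{1+y\xi_{ij}}+\frac{y\xi_{ij}}{2+y\xi_{ij}}\right).
\end{equation}
Both $\chi_{ij}$ and $\beta_{ij}$ increase strictly with $\xi_{ij}$, and $\xi_{11}:\xi_{12}:\xi_{22}=1:2q/(1+q):q$. Let $B_{22}$ be the part of $B_\gL$ due to light--light collisions. Then
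\begin{align}
\Delta&=\phi_1\left[4\chi_{11}-(1+q)^3\chi_{12}\right]-4\phi_2\chi_{22},
\label{Db}\\
\Gamma&=-\frac{\sqrt{T_\gL}}{\Lambda}\left[\frac{B_{22}}{n_2}(\beta_{12}-\beta_{22})+\frac{B_\gH\sqrt\gamma}{n_1}(\beta_{11}-\beta_{12})\right].
\label{Gb}
\end{align}

\begin{theorem}
\label{thm2}
Fix any volume fraction $0<\phi<1$, and let $\delta\to0$ as in Eq.\ \eqref{scaling}.

(i) If $\sigma_1\leqslant\sigma_2$, then $\eta_\text{b}\to+\infty$ for all compositions and all $\epsilon_{ij}$.

(ii) If $\sigma_1>\sigma_2$ and $x_1$ is small enough, there is an open interval of values of $\epsilon$ such that $\eta_\text{b}\to-\infty$ for the common coefficient of restitution $\al=1-\epsilon\delta^2$.

(iii) If $\sigma_1/\sigma_2>(4^{1/3}-1)^{-1}\simeq1.70$, then for any $\epsilon_{ij}$ with $\epsilon_{11}+\epsilon_{22}>0$ there is an open interval of compositions on which $\eta_\text{b}\to-\infty$.

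In cases (ii) and (iii), the longitudinal viscosity $\frac43\eta+\eta_\text{b}$ also tends to $-\infty$.
\end{theorem}

\begin{proof}
(i) For $q\geqslant1$ one has $\xi_{11}\leqslant\xi_{12}\leqslant\xi_{22}$. Hence $\Delta<0$ and $\Gamma\geqslant0$, so that $\Delta\,\Xi>0$.

(ii) Here $B_\gH=0$. Let $\varrho=n_1/n_2<1$ and choose $\epsilon$ so that $\varrho B_\gL/\Omega=1-\varrho$. Then Eq.\ \eqref{h} gives $\gamma=\varrho^{-1/2}$, and
\begin{equation}
\Lambda=2\sqrt\varrho\,\frac{\Omega\sqrt{T_\gL}}{n_1},\qquad\Gamma=-\frac{1-\varrho}{2\sqrt\varrho}\,\frac{B_{22}}{B_\gL}\,(\beta_{12}-\beta_{22}).
\end{equation}
As $\varrho\to0$, the ratio $B_{22}/B_\gL$ tends to one, and $\beta_{12}-\beta_{22}$ has a positive limit because $q<1$. Thus $\Gamma\to-\infty$, while $\Delta$ has the finite negative limit $-4\phi\chi_{22}$. The condition \eqref{crit} holds for small $\varrho$, and by continuity it holds for nearby $\epsilon$.

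(iii) Now $(1+q)^3<4$ and $\chi_{11}>\chi_{12}$. By Eq.\ \eqref{Db}, $\Delta$ is negative as $x_1\to0$ and positive as $x_1\to1$. Let $x_1^0$ be its smallest zero. Equation \eqref{Gb} gives $\Gamma<0$ at $x_1^0$. Hence $\frac32\Gamma<\Delta<0$ on an interval just below $x_1^0$.

The last assertion follows from $\eta=O(1)$.
\end{proof}

The equal diameters studied in Ref.\ \cite{GG19} fall under case (i). The mixtures used in case (ii) approach the critical point of Ref.\ \cite{SD01}, where $\gamma$ is very sensitive to the ratio of cooling to friction. In case (iii) the $\epsilon_{ij}$ can be as small as one wishes, so that $\widehat\lambda\ll\Lambda$. The negative sign therefore does not require a poor separation between the cooling time and the relaxation time of the temperature ratio.

Theorem \ref{thm2} has a direct consequence for hydrodynamics. Linearize the Navier--Stokes equations about the HCS, using the reduced variables in which their coefficients are constant. By isotropy, the terms of second order in the wave number $K$ do not couple the flow velocity to the scalar fields. For the longitudinal velocity this term is $-(\frac43\eta+\eta_\text{b})K^2/\rho$, where $\rho$ is the mass density. In cases (ii) and (iii) there is thus a mode whose growth rate increases as $K^2$, whatever finite values the other transport coefficients take. The linearized equations are then ill posed.

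The theorems do not say how large the mass ratio must be. An indication, which is not a proof, comes from the leading Sonine approximation of Ref.\ \cite{GG19}. Replacing $F_i$ by $M_{T_i}$ and $g_i$ by $\varpi_i\partial M_{T_i}/\partial T_i$, the steps leading to Eq.\ \eqref{Ytau} give, for any masses and inelasticity,
\begin{equation}
\eta_\text{b}''\simeq\frac{n_1T_1\,n_2T_2}{nT}\,(z_1-z_2)\,\frac{\frac23(\widetilde z_1-\widetilde z_2)-\Gamma_\text{S}}{\Lambda_\text{S}+\lambda}.
\label{sonine}
\end{equation}
Here $\Lambda_\text{S}=\partial(\zeta_1-\zeta_2)/\partial\ln\gamma$ and $\Gamma_\text{S}=n\partial_n\ln\gamma$ are computed with the Maxwellian partial cooling rates $\zeta_i$ from Eq.\ \eqref{maxw}. In the limit \eqref{scaling}, Eq.\ \eqref{sonine} reproduces the leading term of $\eta_\text{b}$ in Eq.\ \eqref{res2}. Theorem \ref{thm1} thus shows that the approximation is asymptotically exact there.

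Equation \eqref{sonine} is easily evaluated by hand at low density. Take $m_1/m_2=10^3$, $\sigma_1/\sigma_2=3$, $n_1/n_2=10^{-2}$, and a common $\al$ chosen so that $\gamma=10$. This requires $\al\simeq0.9893$. With $\nu_2=4\sqrt\pi\,n_2\sigma_2^2\sqrt{T_2/m_2}$, one finds to leading order in the density
\begin{gather}
\lambda\simeq3.42\times10^{-3}\nu_2,\qquad\Lambda_\text{S}\simeq1.56\times10^{-3}\nu_2,\qquad\Gamma_\text{S}\simeq-3.82\,\phi_2,\nonumber\\
z_1-z_2\simeq-3.48\,\phi_2,\qquad\widetilde z_1-\widetilde z_2\simeq-3.61\,\phi_2.
\end{gather}
In units of $\phi_2^2n_2T_2/\nu_2$, this gives $\eta_\text{b}''\simeq-90$, whereas $\eta_\text{b}'\simeq46$. The approximate bulk viscosity is therefore already negative for this mixture. The leading term in Eq.\ \eqref{res2}, evaluated at the same $\gamma$, is $-96$ in these units.

\section{Concluding remarks}
\label{sec6}

We have determined the first-order partial temperatures of a polydisperse granular mixture with disparate masses directly from the Enskog equation. The existence of the reference state, the unique solvability of the first-order equation, and the order of the errors have all been proved. The contributions of $\varpi_i$ to $\eta_\text{b}$ and $\zeta_U$, which were moderate corrections in the examples of Ref.\ \cite{GG19}, are here the leading terms.

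The main physical consequence is that the bulk viscosity of a granular mixture has no definite sign. The mechanism needs inelasticity, which makes the temperatures unequal, and a difference in size, which makes their ratio depend on the density. The ill-posedness found in Sec.\ \ref{sec5} concerns the Navier--Stokes closure. The viscosity \eqref{res2} describes only deformations that are slow compared with $\delta(\Lambda+\widehat\lambda)$, and we do not claim a short-wavelength instability of the Enskog equation. For such mixtures it is natural to keep $T_\gH$ and $T_\gL$ as independent fields.

The results have some limitations. They hold for spheres in the regime \eqref{scaling}, so each collision is nearly elastic even though the violation of equipartition is arbitrary. For strong inelasticity or comparable masses, the approximation of Ref.\ \cite{GG19} remains the available explicit result. The threshold for $\delta$ comes from a compactness argument and is not explicit. Moreover, we have constructed the HCS close to the two-temperature Maxwellian and have not excluded other, distant solutions. A simulation of a slow uniform expansion for the example of Sec.\ \ref{sec5} would be a useful test of the predicted sign.

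\appendix

\section{Estimates for the collision operator}
\label{appA}

A \emph{cross pair} $(i,j)$ has one index in each group. For such a pair, $\kappa=O(\delta)$ if $i\in\gH$, and $\kappa_*=O(\delta)$ if $i\in\gL$. Within a group, $\kappa$ and $\kappa_*$ do not depend on $\delta$. We write $Q_{ij}=Q_{ij}^+-Q_{ij}^-$ for the gain and loss parts. Recall that, for given $\bc$ and $\bc_*$, the total rate is $\pi u$, and $\bc'$ is uniformly distributed on the sphere of center $\bc-e\bu/2$ and radius $eu/2$.

\emph{1. Bilinear bound.} One has $c'^2\leqslant c^2+c_*^2$. Also $c'\geqslant c\sin\theta$, where $\theta$ is the angle between $\bc$ and $\hs$, and $\int\dd\hs/\sin\theta<\infty$. Hence, for all pairs,
\begin{equation}
\|Q_{ij}^\pm[F,G]\|\leqslant C\|F\|_+\int|G|\jc^{k+1}.
\label{bil}
\end{equation}

\emph{2. Smooth first argument.} If $(i,j)$ is a cross pair and $F$ is an isotropic Schwartz function, then
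\begin{equation}
\|Q_{ij}[F,G]\|\leqslant C\delta\|G\|_+.
\label{off}
\end{equation}
To see this, fix $\bc_*$ and $\hs$. The affine map $\bc\mapsto\bc'$ has Jacobian of modulus $1+O(\delta^2)$. It differs by $O(\delta^2c+\delta c_*)$ from the identity if $i\in\gH$, and from the reflection $\bc\mapsto\bc-2(\hs\cdot\bc)\hs$ if $i\in\gL$. In the first case gain and loss cancel at leading order. In the second case they cancel after integration over $\hs$, because $F$ is isotropic. The function $(\hs\cdot\bu)_+F(\bc)$ is Lipschitz and rapidly decreasing in $\bc$. So the contribution of $\bc_*$ has norm at most $C\delta\js^2$ when $\delta\js\leqslant1$. When $\delta\js>1$, separate bounds on gain and loss give $C\js(\delta\js)^k$. Both quantities are at most $C\delta\js^{k+1}$.

\emph{3. Two smooth arguments.} For isotropic Schwartz functions $F$ and $G$,
\begin{equation}
\|Q_{ij}[F,G]\|=O(\delta^2)\quad\text{(cross pairs)},\qquad\|Q_{ij}[F,G]-Q_{ij}[F,G]_{\al_{ij}=1}\|=O(1-\al_{ij})\quad\text{(other pairs)}.
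\label{smooth}
\end{equation}
Except for $i\in\gL$, $j\in\gH$, these bounds hold in every Schwartz seminorm. For the proof we use the strong form
\begin{equation}
Q_{ij}[F,G]=\int\dd\bc_*\,\dd\hs\,(\hs\cdot\bu)_+\left[\al_{ij}^{-2}F(\bc'')G(\bc_*'')-F(\bc)G(\bc_*)\right].
\end{equation}
The precollisional velocities depend linearly on $(\bc,\bc_*)$, through a nearly orthogonal map. For a cross pair, the bracket vanishes at $\delta=0$. Its term of first order in $\delta$ is $(\hs\cdot\bc)(\hs\cdot\bc_*)$ times a function of $c$ and $c_*$. Up to $O(\delta)$, the rate is $(\hs\cdot\bc)_+$ or $(-\hs\cdot\bc_*)_+$, and in both cases this term integrates to zero. The remainder is $O(\delta^2)$ and rapidly decreasing.

When $\kappa_*$ stays away from zero, we can take $\bu$ as the integration variable. This shows that $Q_{ij}[F,G]$ is a smooth function of $(\kappa,\al_{ij})$ with values in the Schwartz class, and the remaining assertions follow.

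\emph{4. Test functions.} For a cross pair, let $Q_G^\dagger\psi(\bc)=\int\dd\bc_*\,\dd\hs\,(\hs\cdot\bu)_+G(\bc_*)[\psi(\bc')-\psi(\bc)]$. Suppose that $G$ is even and $|\partial^m\psi|\leqslant C\jc^{k-m}$ for $m\leqslant2$. Then
\begin{equation}
|Q_G^\dagger\psi|\leqslant C\delta^2\jc^{k+1}\|G\|_+\quad(i\in\gH),\qquad
\Big|Q_G^\dagger\psi-\mathcal{P}\psi\int G\Big|\leqslant C\delta\jc^{k+1}\|G\|_+\quad(i\in\gL).
\label{adj}
\end{equation}
Here $\mathcal{P}\psi=\pi c(\overline\psi-\psi)$ is the Lorentz operator, and $\overline\psi$ is the average over directions. The second bound follows from the comparison with the reflection made above. For the first, we expand $\psi(\bc')$. The linear term is $-\frac\pi2e\,\partial_\bc\psi\cdot\int u\bu\,G$, and evenness gives $|\int u\bu\,G|\leqslant C\kappa c(1+\kappa c)\|G\|_+$. The Taylor remainder is bounded by $C\kappa^2\int u^3(\jc\js)^{k-2}|G|$.

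If $G\geqslant0$ is isotropic and $\int\jc G$ is bounded, we also have
\begin{equation}
Q_G^\dagger c^{-1}\leqslant C(\delta^2c^{-1}+\delta)\quad(i\in\gH),\qquad Q_G^\dagger c^{-1}\leqslant C\quad(i\in\gL).
\label{newton}
\end{equation}
By Newton's theorem, the mean of $1/c'$ over a sphere is at most the inverse of its radius, which gives the second bound. It is also at most the inverse distance of the center from the origin. The center is $(1-e\kappa/2)\bc+e\kappa_*\bc_*/2$. A second average, over the direction of $\bc_*$, bounds the mean by $[(1-e\kappa/2)c]^{-1}$. The first bound follows on using $u\leqslant\kappa_*c_*+\kappa c$ in the gain term and $u\geqslant\kappa_*c_*-\kappa c$ in the loss term.

\emph{5. Energy moments.} For even $F$ we have
\begin{equation}
\delta^{-1}\mathcal{T}(\mathcal{N}(F))=\mathcal{W}_\delta[F]+2\widehat\lambda\,\mathcal{T}(F),
\label{Wd}
\end{equation}
where $\mathcal{W}_\delta$ is a pair of quadratic forms. We claim that their kernels are bounded by $C\jc^3\js^3$, and differ from continuous limiting kernels by at most $C\delta\jc^3\js^3$.

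The first term in Eq.\ \eqref{energy} has these properties by Eq.\ \eqref{scaling}. The second term changes sign when the two particles are exchanged. Since $n_i\nu_{ij}$ is symmetric, it cancels in the sum over a group. For a cross pair, $\nu_{ij}\kappa^2\kappa_*^2/\delta$ equals a constant plus $O(\delta^2)$, and
\begin{equation}
\bu\cdot\widetilde\bu=\kappa\kappa_*(c^2-c_*^2)+(\kappa^2-\kappa_*^2)\,\bc\cdot\bc_*.
\end{equation}
The part of $u\,\bc\cdot\bc_*$ that is even in $\bc_*$ equals
\begin{equation}
-\frac{2\kappa\kappa_*(\bc\cdot\bc_*)^2}{|\kappa\bc-\kappa_*\bc_*|+|\kappa\bc+\kappa_*\bc_*|}.
\end{equation}
The denominator is at least $2\max(\kappa c,\kappa_*c_*)$, and the claim follows. By Eq.\ \eqref{maxw}, $\mathcal{W}_0[M]=\mathbf{W}$ for all $T_\gH$ and $T_\gL$. Hence the derivative of $\mathcal{W}_0$ at $M$ in the direction $M'\boldsymbol\tau$ is $\mathsf{J}\boldsymbol\tau$.

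\section{Proof of Proposition \ref{prop1}}
\label{appB}

\emph{1. Decomposition.} Let $\widehat\nu_{ij}=\delta\nu_{ij}$ for $i\in\gL$, and $\widehat\nu_{ij}=\nu_{ij}$ for $i\in\gH$. These rates have finite positive limits, except that $\widehat\nu_{ij}=O(\delta^{-1})$ for $i\in\gH$, $j\in\gL$. We write
\begin{equation}
\mathsf{R}\mathcal{L}_lg=-\lambda\mathsf{R}\left[\partial_\bc\cdot(\bc g)+lg\right]-\nu g+\mathsf{K}g+\mathsf{M}g+\mathsf{O}g+\mathsf{E}g.
\end{equation}
The operator $-\nu+\mathsf{K}$ describes the collisions within the groups, linearized about $M$. Its collision frequencies satisfy $\nu_0\jc\leqslant\nu_i(c)\leqslant C\jc$ with $\nu_0>0$. With $j$ running over the other group,
\begin{equation}
(\mathsf{M}g)_i=\sum_j\widehat\nu_{ij}Q_{ij}[g_i,(\overline F_j)_+],\qquad(\mathsf{O}g)_i=\sum_j\widehat\nu_{ij}Q_{ij}[\overline F_i,g_j].
\end{equation}
The negative part of $\overline F$ is bounded by $\delta|F^1|$ and vanishes on a ball whose radius tends to infinity. Its norm is therefore $o(\delta)$. By Eq.\ \eqref{bil}, the remainder satisfies $\|\mathsf{E}g\|=o(1)\|g\|_+$. By Eq.\ \eqref{off},
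\begin{equation}
\|(\mathsf{O}g)_\gL\|\leqslant C\delta\|g_\gH\|_+,\qquad\|(\mathsf{O}g)_\gH\|\leqslant C\|g_\gL\|_+.
\label{tri}
\end{equation}

\emph{2. Splitting of $\mathsf{K}$.} Apply $\mathsf{K}$ to a unit point mass at $\bc$ in species $i$. As $c\to\infty$, the speeds of the two outgoing particles divided by $c$ tend to
\begin{equation}
\rho_1=[1-e\kappa(2-e\kappa)\cos^2\theta]^{1/2},\qquad\rho_2=e\kappa_*|\cos\theta|.
\end{equation}
Both are smaller than one for almost all $\hs$, uniformly for $\al_{ij}$ near one. The loss term in $\mathsf{K}$ and the singular part of $w$ contribute only $O(\jc)$ to the norm, by Newton's theorem. We fix $k$ so that $\int\dd\hs\,(\rho_1^k+\rho_2^k)$ is small. Then there is an $R$ such that the norms of the terms in $\mathsf{K}$ add up to at most $\frac14\nu_i(c)w(c)$ for $c>R$. Let $\omega(c)\in[0,1]$ be a continuous cutoff, equal to one for $c\leqslant R$ and zero for $c\geqslant2R$. We set $\mathsf{K}^<g=\mathsf{K}(\omega g)$ and $\mathsf{K}^>=\mathsf{K}-\mathsf{K}^<$.

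Each term in the image of the point mass depends continuously on $\bc$ and on the parameters, as an element of $X$. This is clear for the loss term. The gain terms are images of integrable densities under the maps $(\bc_*,\hs)\mapsto\bc'$ and $(\bc,\hs)\mapsto\bc'$. These maps have rank three unless $\hs$ is perpendicular or parallel to $\bu$. Up to a small error in $L^1$, the density is a finite sum of continuous pieces on whose supports $\bc'$ can be used as a coordinate, and this gives continuity in $L^1$. The weight $w$ is harmless at infinity because of the Gaussian decay. It is harmless at the origin because the mean of $c'^{-3/2}$ over the sphere is at most $Cu^{-3/2}$.

It follows that $\mathsf{K}^<$ is a norm limit of operators of finite rank with continuous coefficients, uniformly in $\delta$. In particular, it is compact. Moreover, if $\delta\to0$ and a bounded sequence $g$ converges weakly as measures, then $\mathsf{K}^<g$ converges in $X$.

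\emph{3. The dissipative part.} Let $\mathcal{B}=\mathsf{R}\mathcal{L}_l-\mathsf{K}^<$. We multiply $(\mathcal{B}g)_i$ by $w\,\text{sgn}\,g_i$, integrate, and sum over a group. The drift term contributes at most $C\delta\|g\|$, since $|\bc\cdot\partial_\bc w|\leqslant kw$. The term $\mathsf{K}^>$ absorbs at most a quarter of the term $-\nu$.

For $G\geqslant0$ one has $\int w\,\text{sgn}(g_i)\,Q_{ij}[g_i,G]\leqslant\int|g_i|\,Q_G^\dagger w$. By Eqs.\ \eqref{adj} and \eqref{newton}, the term $\mathsf{M}$ thus contributes at most $(C\delta+C_0\varepsilon)\|g_a\|_+$, where $C_0$ does not depend on $\varepsilon$. We fix $\varepsilon<\nu_0/(4C_0)$; this choice is made before that of $R$. Then
\begin{equation}
\tfrac12\nu_0\|g_a\|_+\leqslant\|(\mathcal{B}g)_a\|+\|(\mathsf{O}g)_a\|+o(1)\|g\|_+.
\label{kato}
\end{equation}
Because of the triangular structure \eqref{tri}, these two inequalities imply
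\begin{equation}
\|g\|_+\leqslant C\|\mathcal{B}g\|.
\label{Binv}
\end{equation}
The same bound holds if $\mathsf{K}^>+\mathsf{M}+\mathsf{O}+\mathsf{E}$ is multiplied by any $t\in[0,1]$. At $t=0$, the equation $\mathcal{B}g=S$ is a first-order differential equation along rays. It is solved by integration from the origin for a dense set of sources, and hence for all $S\in X$ by Eq.\ \eqref{Binv}. By the method of continuity, $\mathcal{B}:D\to X$ is an isomorphism.

Thus $\mathcal{L}_l$ is a Fredholm operator of index zero. The same argument applies to even functions. The index is unchanged when the $s$ masses are set to zero in both the domain and the target.

\emph{4. The limiting operator.} Let $\mathcal{L}^\text{el}$ be the elastic operator $-\nu+\mathsf{K}$ at $\delta=0$, with the term $\sum_{j\in\gH}\widehat\nu_{ij}\mathcal{P}$ added for each light species $i$. Since $\mathcal{P}w=0$, step 3 shows that $\mathcal{L}^\text{el}-\mathsf{K}^<:X_+\to X$ is an isomorphism. The same inequality shows that this operator is injective on measures with finite norm $\|\cdot\|_+$. In particular, $\mathcal{L}^\text{el}$ has index zero.

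Let $(n_i\psi_i)$, with $|\psi_i|\leqslant Cw$, annihilate the range of $\mathcal{L}^\text{el}$. In three dimensions $M\psi$ belongs to $X_+$. Testing on $M\psi$ shows that the usual nonnegative Dirichlet form vanishes. Hence $\psi$ is a collision invariant of each group, and it is isotropic in the light group. Conversely, each such invariant gives a null vector $M\psi$. As the index is zero, these are all the null vectors, and the range is the annihilator of the invariants. The even null vectors with zero masses are the $M'\boldsymbol\tau$. This step remains valid for any larger $k$ and for $\varepsilon=0$.

\emph{5. The uniform bound.} Suppose that Eq.\ \eqref{key} fails. Then there are sequences $\delta\to0$ and $g^\delta$, even and with zero masses, such that $\|g^\delta\|_+=1$ and $\tn{\mathcal{L}_lg^\delta}\to0$. Along a subsequence, $g^\delta$ converges to a measure $g$ against all continuous functions that grow no faster than $\jc^k$.

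We pass to the limit against smooth test functions of compact support. By Eq.\ \eqref{adj}, the heavy components of $\mathsf{M}g^\delta$ and $\mathsf{O}g^\delta$ tend to zero, and the light components of $\mathsf{M}g^\delta$ give the Lorentz term. The light components of $\mathsf{O}g^\delta$ tend to zero by Eq.\ \eqref{tri}. Hence $\mathcal{L}^\text{el}g=0$. Since $\mathsf{K}^<g\in X$, step 4 shows that $g\in X_+$, and then that $g=M'\boldsymbol\tau$.

On the other hand, Eq.\ \eqref{Wd} gives
\begin{equation}
0=\lim\delta^{-1}\mathcal{T}(\mathcal{L}_lg^\delta)=[\mathsf{J}+(2-l)\widehat\lambda]\boldsymbol\tau.
\end{equation}
Thus $\boldsymbol\tau=0$, and $\mathsf{K}^<g^\delta\to0$ in $X$. Equation \eqref{Binv} now gives $\|g^\delta\|_+\to0$, a contradiction. This proves Eq.\ \eqref{key}, and bijectivity follows because the index is zero.

Finally, Eqs.\ \eqref{bil} and \eqref{smooth} give $\|\mathsf{R}\mathcal{L}_lM'\boldsymbol\tau\|=O(\delta)$. Together with Eq.\ \eqref{Wd}, this shows that $\tn{S-\mathcal{L}_lM'\boldsymbol\tau}=O(\delta)$ under the hypotheses of Eq.\ \eqref{slow}. That equation then follows from Eq.\ \eqref{key}. \qed

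\section{Proof of Proposition \ref{prop2}}
\label{appC}

\emph{1. Approximate solution.} By Eq.\ \eqref{smooth}, $\mathcal{N}_\gH(M)=O(\delta)$ in the Schwartz class. By Eq.\ \eqref{Wd} and $\mathbf{W}=-2\widehat\lambda\mathbf{T}$, we have $\mathcal{T}(\mathcal{N}(M))=O(\delta^2)$. Step 4 of Appendix \ref{appB} provides a unique isotropic $\Phi$, with no light components and with zero masses and energy, such that
\begin{equation}
(\mathcal{L}^\text{el}\Phi)_\gH=-\delta^{-1}\left[\mathcal{N}_\gH(M)-\mathcal{T}_\gH(\mathcal{N}(M))\,\partial M_{T_\gH}/\partial T_\gH\right].
\label{Phi}
\end{equation}
It is bounded in $X_+$ for every $k$.

To see that $\Phi$ is smooth, take $\varepsilon=0$. The shifts $\bc\to\bc+\sqrt{\widehat m_i}\,\mathbf{d}$ commute with the collisions within the heavy group. Let $\triangle$ be the corresponding finite difference, and apply $\triangle^m$ to Eq.\ \eqref{Phi}. By the Leibniz rule, $\mathcal{L}^\text{el}\triangle^m\Phi$ is the sum of $\triangle^m$ of the source and of bilinear terms in $\triangle^{m-m'}M$ and translates of $\triangle^{m'}\Phi$, with $m'<m$. The moments of $\triangle^m\Phi$ of order at most two are $O(|\mathbf{d}|^m)$. Induction on $m$ gives $\|\triangle^m\Phi\|_+\leqslant C|\mathbf{d}|^m$ for $|\mathbf{d}|\leqslant1$ and all $m$ and $k$. Hence $\Phi$ is bounded in the Schwartz class.

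We set $F^1=\Phi+M'\boldsymbol\tau$, where
\begin{equation}
(\mathsf{J}+2\widehat\lambda)\boldsymbol\tau=-\delta^{-2}\mathcal{T}(\mathcal{N}(M))-\mathcal{W}_0'[M]\Phi,
\end{equation}
and $\mathcal{W}_0'$ is the derivative of $\mathcal{W}_0$. The terms of order $\delta$ then cancel in both $\mathcal{N}_\gH(\overline F)$ and $\delta^{-1}\mathcal{T}(\mathcal{N}(\overline F))$. The light components of $\overline F$ equal a common Maxwellian up to $O(\delta^2)$, so $\delta\mathcal{N}_\gL(\overline F)=O(\delta^2)$ by Eq.\ \eqref{smooth}. Altogether,
\begin{equation}
\tn{\mathcal{N}(\overline F)}=O(\delta^2).
\end{equation}

\emph{2. Exact solution.} Let $\mathcal{Q}[r,r']_i=\sum_j\nu_{ij}Q_{ij}[r_i,r_j']$. For $F=\overline F+r$, Eq.\ \eqref{hcs} reads
\begin{equation}
r=-\mathcal{L}_0^{-1}\left(\mathcal{N}(\overline F)+\mathcal{Q}[r,r]\right),
\end{equation}
with $\mathcal{L}_0$ taken at $\overline F$. By Eqs.\ \eqref{bil} and \eqref{Wd}, the symmetrized bilinear term has norm $\tn{\cdot}$ at most $C\delta^{-1}\|r\|_+\|r'\|_+$. Proposition \ref{prop1} shows that the right side is a contraction on a ball $\|r\|_+\leqslant C_1\delta^2$ of isotropic functions with zero masses. Its fixed point gives an admissible solution in $D$.

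\emph{3. Positivity.} Let $N=(-F)_+$. We multiply $\mathsf{R}\mathcal{N}(F)=0$ by $-w$ and integrate the component $i$ over $\{F_i<0\}$. Within a group we use
\begin{equation}
-Q_{ij}^+[F_i,F_j]\leqslant Q_{ij}^+[N_i,(F_j)_+]+Q_{ij}^+[(F_i)_+,N_j],
\end{equation}
and replace $F_+$ by $M$, with an error $O(\delta)\|N\|_+$. The loss term gives $-\int\nu_iN_iw$ with the same error.

The part of the gain terms that corresponds to $\mathsf{K}^>$ is absorbed as before. The part that corresponds to $\mathsf{K}^<$ is integrated only over $\{F_i<0\}$. The measure of this set tends to zero in every ball, because $F\to M>0$ in $L^1$. By compactness this part is $o(1)\|N\|$.

For a cross pair we write $Q_{ij}[F_i,F_j]=Q_{ij}[F_i,(F_j)_+]-Q_{ij}[F_i,N_j]$. The first term is treated as $\mathsf{M}$. The second has norm at most $C\delta\|N_j\|_+$, by Eqs.\ \eqref{bil} and \eqref{off}. Thus $N$ obeys Eq.\ \eqref{kato} with no source term and with the couplings \eqref{tri}. Hence $N=0$.

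\emph{4. Velocity derivative.} Subtracting the equations for $F$ and $\overline F$ gives
\begin{equation}
\lambda\,\partial_\bc\cdot(\bc r)=\mathcal{N}(\overline F)+\mathcal{Q}[F,F]-\mathcal{Q}[\overline F,\overline F].
\end{equation}
The right side is $O(\delta)$ in $X$. Since $\lambda=\delta\widehat\lambda$, we get $\|E\|\leqslant C$. For isotropic functions $c|\partial_\bc F_i|=|E_i-3F_i|$, and $\jc^{k+1}\leqslant Ccw$. This gives the bound on $\partial_\bc F$.

\emph{5. Density derivative.} At fixed $\delta$ and $\lambda$, the map $(F,n)\mapsto\mathcal{N}(F)$ is smooth from $D\times(0,\infty)$ to $X$. By Proposition \ref{prop1} and the implicit function theorem, $F$ is differentiable in $n$, and
\begin{equation}
\mathcal{L}_0\,(n\partial_nF)_\lambda=-\Big(\sum_j(n\partial_n\nu_{ij})\,Q_{ij}[F_i,F_j]\Big)_i.
\end{equation}
Each term $\widehat\nu_{ij}Q_{ij}[F_i,F_j]$ is $O(\delta)$ in $X$, by Eqs.\ \eqref{bil} and \eqref{smooth}. The derivation of Eq.\ \eqref{Wd} applies also to the rates $n\partial_n\nu_{ij}$. Hence Eq.\ \eqref{slow} gives $(n\partial_nF)_\lambda=M'\boldsymbol\tau+O(\delta)$, with $(\mathsf{J}+2\widehat\lambda)\boldsymbol\tau=-(n\partial_n\mathbf{W})_{\mathbf{T}}$.

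This is the derivative of $\mathbf{W}=-2\widehat\lambda\mathbf{T}$ at fixed $\widehat\lambda$, so $Y(\boldsymbol\tau)=\Gamma$. The derivative at fixed granular temperature is obtained by adding the multiple of $E$ that makes the total energy vanish. This multiple is bounded. It changes $Y$ only by $O(\delta)$, since $\mathcal{T}(E)=-2\mathbf{T}+O(\delta)$. The stated estimates for $n\partial_nF$ follow. \qed

\end{document}
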